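\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\sv}{\mathbf s}
\newcommand{\ee}{\mathbf e}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
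\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title{Triangle inequalities for general sheaves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, moduli of sheaves, subsheaves of general sheaves, Bridgeland stability conditions, Lagrangian correspondences}
\subjclass[2020]{14D20, 14F08, 14J28, 14J42, 14J60}

\begin{abstract}
We determine when three general stable sheaves on a K3 surface of Picard rank one fit into a short exact sequence.
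We assume that the two outer Mukai vectors are primitive of rank at least two, with increasing slopes, and that the dimensions of the three moduli spaces exceed an explicit bound.
Then such a sequence exists if and only if these three dimensions satisfy the triangle inequalities.

This is a counterpart for K3 surfaces of Hirschowitz's theorem on the subbundles of a general vector bundle on a curve.
Apart from a boundary case, a general pair of sheaves in this range has no nontrivial extension.
The sequences come from a Brill--Noether locus, and they form a Lagrangian subvariety in the product of the three moduli spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subbundles of a general stable bundle on a curve of genus at least two are well understood.
By a theorem of Hirschowitz \cite{Hir}, such a bundle has a subbundle $E$ with quotient $F$, of given ranks and degrees, exactly when $\chi(E,F)\geqslant0$.
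Russo and Teixidor i Bigas \cite{RT} completed the picture by proving Lange's conjecture \cite{Lan} on extensions of stable bundles.
On surfaces much less is known; see Goller and Lin \cite{GL}, who ask which subsheaves and quotients a given sheaf can have.
In this paper we study the question for general sheaves on a K3 surface.

\subsection*{Exact sequences of general sheaves}

Let $S$ be a complex K3 surface with $\Pic(S)=\Z H$, where $H$ is ample.
For a Mukai vector $\sv$ of positive rank and positive square, we write $\mu(\sv)$ for its slope and $M(\sv)$ for the moduli space of stable sheaves of class $\sv$.
This space has dimension $\sv^2+2$ and carries a symplectic form $\eta_\sv$.

\begin{Def}\label{def:realized}
Let $\vv$, $\uu$ and $\ww=\vv+\uu$ be such Mukai vectors.
The pair $(\vv,\uu)$ is \emph{realized by general sheaves} if there is a flat family of exact sequences of stable sheaves
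\begin{equation}\label{eq:ses}
0\to E\to G\to F\to0,\qquad v(E)=\vv,\quad v(F)=\uu,
\end{equation}
over an irreducible variety $T$, such that the maps from $T$ to $M(\vv)$, $M(\ww)$ and $M(\uu)$ are all dominant.
\end{Def}

Stability of $G$ forces $\mu(\vv)\leqslant\mu(\uu)$.
Our main result says that, for increasing slopes, the only other condition is on the dimensions of the moduli spaces.

\begin{Thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $\vv$ and $\uu$ be primitive Mukai vectors of rank at least $2$ with $\mu(\vv)<\mu(\uu)$.
Let $r$ be the rank of $\ww=\vv+\uu$, and assume that $M(\vv)$, $M(\uu)$ and $M(\ww)$ have dimension at least $35r^2$.
The following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item The pair $(\vv,\uu)$ is realized by general sheaves.
\item Each of $\dim M(\vv)$, $\dim M(\uu)$, $\dim M(\ww)$ is at most the sum of the other two.
\end{enumerate}
In this case, the family can be chosen to consist of slope stable vector bundles, and so that the triples $(E,G,F)$ are dense in a Lagrangian subvariety of $M(\vv)\times M(\ww)\times M(\uu)$ for the form $\eta_\vv-\eta_\ww+\eta_\uu$.
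\end{Thm}

The inequality $\dim M(\ww)\leqslant\dim M(\vv)+\dim M(\uu)$ is equivalent to $\chi(E,F)\geqslant-1$.
Since the Euler form of a K3 surface is symmetric, Riemann--Roch produces an extension of $F$ by $E$ only when equality holds.
In all other cases, $E$ and $F$ must be in special position with respect to each other, although each of them is general.

\begin{Ex}
Let $H^2=2$, $\vv=(2,-15H,-35)$ and $\uu=(2,15H,-35)$.
The spaces $M(\vv)$, $M(\uu)$ and $M(\ww)$ have dimensions $592$, $592$ and $562$.
Hence a general stable bundle of rank $4$ with $c_1=0$ and $c_2=74$ is an extension of two general stable bundles of rank $2$ with determinants $\pm15H$.
Here $\chi(F,E)=310$.
\end{Ex}

Some assumption on the ranks is necessary.
A saturated subsheaf of a vector bundle on $S$ is locally free, so the conclusion fails when $\vv$ has rank one.

\subsection*{Subsheaves and tensor products}

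Hirschowitz's results also include the existence of subbundles of \emph{every} bundle, and the non-speciality of general tensor products (see \cite{RT}).
We obtain the following analogues.

\begin{Cor}[Corollary~\ref{cor:main}]\label{cor:intro}
Let $\vv$ and $\uu$ be as in Theorem~\ref{thm:intro}, and assume that
$|\dim M(\vv)-\dim M(\uu)|\leqslant\dim M(\ww)$.
\begin{enumerate}[{\rm(1)}]
\item A general $G\in M(\ww)$ fits into a sequence \eqref{eq:ses} with $E$ and $F$ stable if and only if $\chi(\vv,\uu)\geqslant-1$.
\item If $\chi(\vv,\uu)\geqslant-1$, then every stable sheaf of class $\ww$ has a subsheaf of class $\vv$. This holds on every primitively polarized K3 surface of degree $H^2$, whatever its Picard rank.
\item If $\chi(\vv,\uu)\geqslant0$, then $H^1(S,E^\vee\otimes F)=0$ for a general pair $(E,F)\in M(\vv)\times M(\uu)$.
\end{enumerate}
\end{Cor}

\subsection*{Strategy of the proof: two-forms, a degeneracy locus, and a plane triangle}

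Every family of complexes on $S$ induces a two-form on its base, and this form is additive in exact triangles.
The necessity of the triangle inequalities follows at once, since the rank of a sum of two-forms is at most the sum of the ranks.

For the converse, we consider the locus of pairs $(E,F)$ with $\Ext^1(F,E)\neq0$.
Markman's monodromy operators \cite{Mar} transport its expected class to a product of Hilbert schemes, where the formula of Carlsson and Okounkov \cite{CO} applies.
We obtain a component on which the two-forms attached to $E$, $F$ and their extension $G$ all have large rank.

The main difficulty is to show that $G$ is stable.
The triangle inequalities imply that $\vv$ and $\uu$ span a positive definite plane, and we use the Bridgeland stability condition whose central charge is the orthogonal projection to this plane.
A destabilizing subobject of $G$ then determines a point in the Euclidean triangle with vertices $0$, $\uu$, $\ww$.
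Spreading out Harder--Narasimhan filtrations over the family, we find that this point lies, up to a bounded error, outside the three discs whose diameters are the sides.
But these discs cover the triangle.
Controlling the error near the vertices gives the contradiction.

\subsection*{Earlier work and open questions}

Bounding the rank of a two-form to rule out a decomposition goes back to Mumford \cite{Mum}; O'Grady \cite{OG} used this method for moduli of sheaves on K3 surfaces.
Correspondences given by extensions of stable sheaves on K3 surfaces appear in the work of Harvey and Moore \cite{HM}.
Gholampour and Thomas \cite{GT} interpreted the Carlsson--Okounkov classes as Thom--Porteous classes, and related Chern numbers on Hilbert schemes of K3 surfaces were computed by Marian, Oprea and Pandharipande \cite{MOP}.

The behaviour of a general object under a change of stability condition was determined by Bayer and Macr\`i \cite{BM}.
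Coskun, Nuer and Yoshioka \cite{CNY} applied this to the cohomology of a single general sheaf.
We need such a statement only along one arc, but for sheaves that may vary in a divisor, and we prove it directly in Proposition~\ref{prop:arc}.
Li, Lin, Pertusi and Zhao \cite{LLPZ} construct stable extensions in categories with a lattice of rank two from triangles that contain no further lattice points.
Our triangles may contain many classes, and it is the two-forms that exclude them.

Several questions remain.
The constant $35$ is not meant to be optimal, and we do not treat small discriminants or non-primitive $\vv$ and $\uu$.
In higher Picard rank we prove only Corollary~\ref{cor:intro}(2).
We also do not decide whether a general $G$ fits into a sequence of stable sheaves \eqref{eq:ses} when $|\dim M(\vv)-\dim M(\uu)|>\dim M(\ww)$; in that case $E$ or $F$ has to be special.

\subsection*{Structure of the paper}

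Section~\ref{sec:setup} fixes the setup, and Section~\ref{sec:forms} treats the two-form of a family.
In Section~\ref{sec:BN} we study the degeneracy locus.
Section~\ref{sec:stab} introduces the stability condition attached to $\vv$ and $\uu$, and Section~\ref{sec:cones} proves that the relevant cones are stable.
The main results are deduced in Section~\ref{sec:proofs}.

\section{Setup and notation}\label{sec:setup}

We work over $\C$, and varieties are irreducible.
The Mukai vector of $A\in\Db(S)$ is $v(A)=\ch(A)\sqrt{\td_S}$.
The Mukai pairing on $H^*(S,\Z)$ is
\[
\bigl((\rho,c,s),(\rho',c',s')\bigr)=cc'-\rho s'-\rho's,
\]
so that $\chi(\sv,\sv')=-(\sv,\sv')$.
We put $d(\sv)=\sv^2/2+1$ and $\ext^1=\dim\Ext^1$.

\subsection*{Main Setup}
The following is in force for the rest of the paper:
\begin{itemize}
\item $S$ is a K3 surface with $\Pic(S)=\Z H$ and $H$ ample;
\item $\vv$ and $\uu$ are primitive vectors in $N=\Z\oplus\Z H\oplus\Z$, of rank at least $2$, with $\mu(\vv)<\mu(\uu)$;
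\item $\ww=\vv+\uu$ has rank $r$, and $\sv^2+2\geqslant35r^2$ for $\sv=\vv,\uu,\ww$.
\end{itemize}
Here the slope $\mu(\rho,c,s)=c/\rho$ is an element of the ordered line $\R H$.
The lattice $N$ has signature $(2,1)$.
For $\sv=\vv,\uu,\ww$, the moduli space $M(\sv)$ of Gieseker stable sheaves is a smooth irreducible symplectic variety of dimension $2d(\sv)$, and it is projective when $\sv$ is primitive \cite{Muk,Yos,KLS}.

\subsection*{The triangle}
We have $d(\vv)+d(\uu)-d(\ww)=1-(\vv,\uu)$, and there are two similar identities.
Hence $d(\vv)$, $d(\uu)$, $d(\ww)$ satisfy the triangle inequalities if and only if
\begin{equation}\label{eq:triangle}
-(\vv,\uu)\geqslant-1,\qquad(\vv,\ww)\geqslant-1,\qquad(\uu,\ww)\geqslant-1.
\end{equation}
We assume \eqref{eq:triangle} throughout Sections~\ref{sec:BN}--\ref{sec:cones}.

\begin{Lem}\label{lem:triangle}
If \eqref{eq:triangle} holds, then the plane $\Pi=\R\vv+\R\uu$ is positive definite.
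The triangle $\Delta\subset\Pi$ with vertices $0,\uu,\ww$ has sides of length at least $23$ and altitudes of length at least $4r$.
The two edge vectors issuing from any vertex have inner product at least $-1$.
\end{Lem}

\begin{proof}
The left hand sides in \eqref{eq:triangle} are the inner products of the edge vectors at $\uu$, $\ww$ and $0$.
Order them as $a_1\leqslant a_2\leqslant a_3$.
Their pairwise sums are $\vv^2,\uu^2,\ww^2$, which are at least $35r^2-2>23^2$ because $r\geqslant4$.
The Gram determinant of $\vv,\uu$ is $a_1a_2+a_1a_3+a_2a_3$, and
\[
\frac{a_1a_2+a_1a_3+a_2a_3}{a_2+a_3}\geqslant a_1+\frac{a_2}2\geqslant\frac{a_1+a_2-1}2\geqslant16r^2 .
\]
So $\Pi$ is positive definite, and the left hand side is the square of the smallest altitude.
\end{proof}

\section{The two-form of a family}\label{sec:forms}

In this section we recall the two-form attached to a family of complexes, and we bound its rank in terms of a filtration of one member.

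Fix a generator $\Omega$ of $H^{2,0}(S)$ with $\int_S\Omega\wedge\oO=1$.
A \emph{family} is a perfect complex $\cA$ on $S\times T$, where $T$ is a smooth variety.
The Kodaira--Spencer maps $\kappa\colon T_tT\to\Ext^1(\cA_t,\cA_t)$ define a two-form on $T$ by
\[
\tau(\cA)(\xi,\xi')=\int_S\tr\bigl(\kappa(\xi)\circ\kappa(\xi')\bigr)\wedge\Omega .
\]
Up to a fixed nonzero constant, $\tau(\cA)$ is the component of $\ch_2(\cA)\in H^2(\Omega^2_{S\times T})$ in $H^2(\cO_S)\otimes H^0(\Omega^2_T)$; see \cite[Chapter~10]{HL} and \cite{KM}.
Therefore it commutes with base change and is additive in exact triangles.
For a family of stable sheaves of class $\sv$, it is the pullback of $\eta_\sv$.

We write $\varrho(\cA)$ for the generic rank of $\tau(\cA)$.
It is unchanged by dominant base change.
By definition, it is at most the generic value of $\ext^1(\cA_t,\cA_t)$.

\begin{Lem}\label{lem:rank}
Let $\cA$ be a family over $T$.
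A very general point $t\in T$ has the following property: whenever $\cA_t$ is an iterated extension of objects $A_1,\dots,A_n\in\Db(S)$, we have
\[
\varrho(\cA)\leqslant\sum_{i=1}^n\ext^1(A_i,A_i).
\]
\end{Lem}

\begin{proof}
Choose a countable algebraically closed field $k\subset\C$ over which $S$, $T$ and $\cA$ are defined.
Let $t\in T(\C)$ lie over the generic point of the $k$-model of $T$.
The finitely many objects and triangles in the filtration of $\cA_t$ are defined over a finitely generated extension $K\subset\C$ of $k(T)$.
We spread them out over a smooth $k$-variety with function field $K$, as is done for Jordan--H\"older filtrations in \cite[proof of Lemma~20.4]{BLMNPS}.

After shrinking and extending scalars to $\C$, we obtain a dominant map $T'\to T$ such that $\cA_{T'}$ is an iterated extension of families $\cA_i$, and all fibers of $\cA_i$ have the same $\ext^1$ as $A_i$.
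Then $\tau(\cA_{T'})=\sum\tau(\cA_i)$, and the inequality follows.
\end{proof}

The set of such points $t$ does not depend on the filtration.
This will allow us to apply the lemma to one object and uncountably many stability conditions.

\section{A Brill--Noether locus of pairs}\label{sec:BN}

The goal of this section is to find a large family of pairs that admit a nontrivial extension.
We abbreviate $d_1=d(\vv)$, $d_2=d(\uu)$, $d_3=d(\ww)$ and $m=d_1+d_2-d_3\geqslant0$, and we put
\[
D=\{(E,F)\in M(\vv)\times M(\uu):\Ext^1(F,E)\neq0\}.
\]

\begin{Prop}\label{prop:BN}
There is an irreducible component $P$ of $D$, of codimension at most $m$, which dominates $M(\vv)$ and on which the pullback of $\eta_\uu$ has generic rank at least $2d_2-2$.
\end{Prop}

We prove this at the end of the section, after a computation on Hilbert schemes.

\subsection{Hilbert schemes}

Let $S'$ be a K3 surface with a line bundle $L$ such that $L^2=2d_3-2$, and let $\Omega'$ be a two-form on $S'$ normalized in the same way as $\Omega$.
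For $\gamma\in H^2(S',\C)$, we denote by $\widetilde\gamma\in H^2(S'^{[n]},\C)$ the class induced by $\sum_i\mathrm{pr}_i^*\gamma$ on $S'^n$.
On $S'^{[k]}\times S'^{[l]}$ we consider the relative Hom complex
\[
K'=\RHom_{S'^{[k]}\times S'^{[l]}}(\cI_1,\cI_2\otimes L),
\]
where $\cI_1$ and $\cI_2$ are the universal ideal sheaves.

\begin{Lem}\label{lem:Hilb}
In the cohomology of $S'^{[d_1]}\times S'^{[d_2]}$ we have
\[
c_m(-K')\cdot\Bigl(\bigl(\widetilde{\Omega'}\bigr)^{d_1}\boxtimes\bigl(\widetilde{\oO{}'}\bigr)^{d_2-1}\Bigr)\neq0 .
\]
\end{Lem}

\begin{proof}
Let $W$ be the operator on $\bigoplus_nH^*(S'^{[n]})[t]$ defined by the correspondences
$\sum_{i\leqslant k+l}c_i(-K')t^{k+l-i}$.
We apply \cite[Theorem~1]{CO} to $L$, twisted by a character $t$ of a torus acting trivially on $S'$.
It gives
\[
W=\exp\Bigl(\sum_{n>0}\frac{(-1)^{n-1}}{n}\alpha_{-n}(L+t)\Bigr)\exp\Bigl(\sum_{n>0}\frac1n\alpha_n(L+t)\Bigr).
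\]
Here the $\alpha_{-n}$ are Nakajima's creation operators, $\alpha_n$ is the adjoint of $\alpha_{-n}$, and $[\alpha_1(a),\alpha_{-1}(b)]=\int ab$.

For $\gamma\in H^2(S',\C)$, the vector $\sum_nx^ne^{\widetilde\gamma}|_{S'^{[n]}}$ is obtained by applying $\exp(x\alpha_{-1}(e^\gamma))$ to the vacuum.
It is killed by $\alpha_n$ for $n\geqslant2$, and it is an eigenvector of $\alpha_1(a)$ with eigenvalue $x\int ae^\gamma$.
Taking the matrix coefficient of $W$ between two such vectors, we find
\begin{multline}\label{eq:CO}
\sum_{k,l,i}x^ky^lt^{k+l-i}\int_{S'^{[k]}\times S'^{[l]}}c_i(-K')\,\bigl(e^{\widetilde{\gamma_1}}\boxtimes e^{\widetilde{\gamma_2}}\bigr)\\
=\exp\Bigl(x\bigl(L\gamma_1+\tfrac t2\gamma_1^2\bigr)+y\bigl(L\gamma_2+\tfrac t2\gamma_2^2\bigr)+\tfrac{xy}2(\gamma_1+\gamma_2)^2\Bigr).
\end{multline}
Substitute $\gamma_1=p\Omega'+p'\oO{}'$ and $\gamma_2=q\Omega'+q'\oO{}'+hL$, with independent variables $p,p',q,q',h$.
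Modulo $h^2$, the exponent becomes
\[
xt\,pp'+yt\,qq'+xy\,(p+q)(p'+q')+yhL^2 .
\]

Let $\varepsilon\in\{0,1\}$ have the parity of $d_1+d_2+d_3$.
By the triangle inequalities, there are unique integers $a,b,c\geqslant0$ with
\[
a+c=d_1,\qquad a+b=d_2-\varepsilon,\qquad b+c=d_3 .
\]
The coefficient of $x^{d_1}y^{d_2}t^{d_3}h^\varepsilon$ in \eqref{eq:CO} is
\[
\frac{(L^2)^\varepsilon}{a!\,b!\,c!}\,(p+q)^a(p'+q')^a(qq')^b(pp')^c .
\]
The monomial $p^{d_1}p'^cq^bq'^{\,d_2-\varepsilon}$ occurs in it with nonzero coefficient.
On the left hand side of \eqref{eq:CO}, this coefficient is the integral of a multiple of the class in the statement.
\end{proof}

\subsection{Transport to arbitrary rank}

Let $\sv$ be a primitive Mukai vector of positive rank and positive square on a K3 surface $S_1$ with a generic polarization.
There is a \emph{normalized universal class} $U_\sv\in H^*(M(\sv)\times S_1,\Q)$.
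If a universal sheaf $\cE$ exists, possibly after a base change, then $U_\sv$ equals $\ch(\cE)\sqrt{\td_{S_1}}$ times the exponential of a class of degree two from the base.
Its K\"unneth components give Mukai's Hodge isometry $\theta_\sv\colon\sv^\perp\to H^2(M(\sv))$.
We use the following result of Markman \cite{Mar}, in the form given in \cite[Theorem~2.4 and Remark~2.1]{Obe}.

\begin{Thm}[Markman]\label{thm:Markman}
Let $(S_1,\sv_1)$ and $(S_2,\sv_2)$ be as above.
Let $g\colon H^*(S_1,\C)\to H^*(S_2,\C)$ be an isometry with $g(\sv_1)=\sv_2$.
Then there is an isomorphism of graded rings $\gamma(g)\colon H^*(M(\sv_1),\C)\to H^*(M(\sv_2),\C)$ with $(\gamma(g)\otimes g)(U_{\sv_1})=U_{\sv_2}$.
In particular, $\gamma(g)\circ\theta_{\sv_1}=\theta_{\sv_2}\circ g$.
\end{Thm}

\begin{proof}[Proof of Proposition~\ref{prop:BN}]
Write $M=M(\vv)\times M(\uu)$.
The class $\mathrm{pr}_{M*}(U_\vv^\vee\cdot U_\uu)$ has rank $\chi(\vv,\uu)=m-1$.
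We regard it as a Chern character, and let $\mathsf c\in H^{2m}(M,\Q)$ be the corresponding $m$-th Chern class.
Recall that the $m$-th Chern class of a virtual bundle of rank $m-1$ does not change when we twist by a rational line bundle.

\step{1}{The class $\mathsf c$ is represented by a rational cycle supported on $D$, and every component of $D$ has codimension at most $m$.}
For $(E,F)\in M$ we have $\Ext^2(E,F)=\Hom(F,E)^\vee=0$, since $\mu(F)>\mu(E)$.
Hence, wherever universal sheaves exist, their relative Hom complex is represented by a map of vector bundles $K^0\to K^1$ with $\rk K^0-\rk K^1=m-1$.
As $\Ext^1(E,F)=\Ext^1(F,E)^\vee$, the set $D$ is the locus where this map is not surjective.
Universal sheaves exist \'etale locally, which gives the bound on the codimension.

They also exist on a smooth projective generically finite cover of $M$.
There the Thom--Porteous formula \cite[Theorem~14.4]{Ful} represents the pullback of $(-1)^m\mathsf c$ by a cycle on the preimage of $D$.
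We push this cycle forward.

\step{2}{We have $\mathsf c\cdot\bigl([\eta_\vv]^{d_1}\boxtimes[\overline{\eta_\uu}]^{d_2-1}\bigr)\neq0$.}
Let $\vv'=v(I_1)$ and $\uu'=v(I_2\otimes L)$, where $I_j$ is an ideal sheaf of colength $d_j$ on $S'$.
Then $\vv'^2=\vv^2$, $\uu'^2=\uu^2$, and
\[
(\vv',\uu')=d_1+d_2-\chi(L)=m-1=-(\vv,\uu).
\]
By Lemma~\ref{lem:triangle} and Witt's theorem, there is an isometry $g\colon H^*(S,\C)\to H^*(S',\C)$ that sends $\vv,-\uu,\Omega,\oO$ to $\vv',\uu',\Omega',\oO{}'$.

Apply Theorem~\ref{thm:Markman} to $g$ on the first factor and to $-g$ on the second.
Because of the sign, the ring isomorphism $\gamma(g)\otimes\gamma(-g)$ sends $\mathrm{pr}_*(U_\vv^\vee\cdot U_\uu)$ to $-\mathrm{pr}_*(U_{\vv'}^\vee\cdot U_{\uu'})$.
Hence it sends $\mathsf c$ to $c_m(-K')$.
The classes $[\eta_\vv]$ and $[\overline{\eta_\uu}]$ are nonzero multiples of $\theta_\vv(\Omega)$ and $\theta_\uu(\oO)$.
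They are therefore sent to nonzero multiples of $\widetilde{\Omega'}$ and $\widetilde{\oO{}'}$.
We conclude by Lemma~\ref{lem:Hilb}.

\step{3}{Conclusion.}
By Step~1, $\mathsf c$ is a sum of classes pushed forward from resolutions of the components of $D$.
By Step~2 and the projection formula, there is a component $P$ such that both holomorphic forms $\eta_\vv^{d_1}$ and $\eta_\uu^{d_2-1}$ are nonzero on its resolution.
This component has the required properties.
\end{proof}

\section{The stability condition attached to a pair of Mukai vectors}\label{sec:stab}

In this section we choose the stability condition used in the proof, and we compare it with slope stability for families whose two-form has large rank.

\subsection{Definitions}

For $\beta\in\R H$ and $\omega\in\R_{>0}H$ with $\omega^2>2$, Bridgeland \cite{Bri} constructs a stability condition $\sigma_{\beta,\omega}=(Z,\cP)$ on $\Db(S)$ with central charge $Z=(e^{\beta+i\omega},-)$.
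It depends continuously on $(\beta,\omega)$.
We need the following standard facts.
\begin{enumerate}[{\rm(a)}]
\item\label{it:open} Every object has finitely many \emph{stable factors}, namely the Jordan--H\"older factors of its Harder--Narasimhan factors. A stable object $A$ satisfies $\ext^1(A,A)=v(A)^2+2$. For a fixed object, semistability is a closed condition on $(\beta,\omega)$, and stability is an open one.
\item\label{it:phase0} The category $\cP(0)$ consists of the complexes $A$ in degrees $0$ and $1$ for which $\mathcal H^1(A)$ has finite length and $\mathcal H^0(A)$ is zero or torsion free and slope semistable of slope $\beta$. Its stable objects are the shifts $\cO_x[-1]$ of skyscraper sheaves and the slope stable vector bundles of slope $\beta$; see \cite{Huy}.
\end{enumerate}

Let $\Pi_{\beta,\omega}\subset N_\R$ be the positive definite plane spanned by the real and imaginary parts of $e^{\beta+i\omega}$.
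Let $\pi$ be the orthogonal projection onto it, and put $\pi(A)=\pi(v(A))$.
Then $Z$ factors through $\pi$, and $Z/|\omega|$ restricts to an isometry from $\Pi_{\beta,\omega}$ to $\C$.
The kernel of $\pi$ is negative definite, so a stable object satisfies
\begin{equation}\label{eq:weight}
\ext^1(A,A)\leqslant|\pi(A)|^2+2 .
\end{equation}

\begin{Lem}\label{lem:gap}
Let $\omega^2\geqslant16$, and let $A$ be a $\sigma_{\beta,\omega}$-stable object that is not a shift of a skyscraper sheaf.
Then $|\pi(A)|^2\geqslant2$.
\end{Lem}

\begin{proof}
Write $e^{-\beta}v(A)=(\rho,c,s)$, where we may assume $\rho\geqslant0$.
Then $c^2-2\rho s\geqslant-2$ and
\[
|\pi(A)|^2=c^2+\frac{(\rho\omega^2/2-s)^2}{\omega^2}.
\]
If $\rho=0$, then $c\in\Z H$ is nonzero by \eqref{it:phase0}, so $c^2\geqslant2$.
If $\rho\geqslant1$ and $c^2<2$, then $s<2$.
In this case $\rho\omega^2/2-s>3\omega^2/8$, and $|\pi(A)|^2>9\omega^2/64>2$.
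\end{proof}

We will combine this with an elementary estimate.
Let $z_1,\dots,z_n$ be vectors with $|z_j|^2\geqslant2$ in a plane sector of angle at most $60^\circ$.
Their pairwise inner products are at least $1$, and so
\begin{equation}\label{eq:sector}
\sum_j\bigl(|z_j|^2+2\bigr)\leqslant\Bigl|\sum_jz_j\Bigr|^2+2n-n(n-1)\leqslant\Bigl|\sum_jz_j\Bigr|^2+2 .
\end{equation}

\subsection{Stability along a semicircle}

Let $\sv$ be one of $\vv,\uu,\ww$, and let $\rho$ be its rank.
We have $\sv\in\Pi_{\beta,\omega}$ if and only if
\[
(\mu(\sv)-\beta)^2+\omega^2=\sv^2/\rho^2 .
\]
Let $\Gamma_\sv$ be the arc of this semicircle where $\omega^2\geqslant16$.
It contains the \emph{apex} $\beta=\mu(\sv)$.
Along $\Gamma_\sv$ we have
\begin{equation}\label{eq:Zarc}
Z(\sv)=\rho\bigl(\omega^2+i\,\omega\cdot(\mu(\sv)-\beta)\bigr).
\end{equation}
We denote the phase of this number by $\phi_\sv\in(-\frac12,\frac12)$.

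\begin{Prop}\label{prop:arc}
Let $\cA$ be a family of objects of class $\sv$, and let $A$ be a very general member.
\begin{enumerate}[{\rm(1)}]
\item\label{it:arc1} Assume that $\varrho(\cA)\geqslant\sv^2+2$, and that $A$ is semistable of phase $\phi_\sv$ at one point of $\Gamma_\sv$. Then $A$ is stable of phase $\phi_\sv$ at every point of $\Gamma_\sv$, and $A$ is a slope stable vector bundle.
\item\label{it:arc2} Assume that $\varrho(\cA)\geqslant\sv^2$, and that $A$ is a Gieseker stable sheaf. Then $A$ is stable of phase $\phi_\sv$ at every point of $\Gamma_\sv$ with $\beta<\mu(\sv)$.
\end{enumerate}
\end{Prop}

By \eqref{it:phase0}, a Gieseker stable sheaf is semistable of phase $0$ at the apex.
So the second assumption in \eqref{it:arc1} is automatic for such sheaves.

\begin{proof}
Suppose that $A$ is strictly semistable at a point of $\Gamma_\sv$, with stable factors $A_j$.
The vectors $z_j=\pi(A_j)$ are positive multiples of $\sv$, and their sum is $\sv$.

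Assume first that no $A_j$ is a shifted skyscraper sheaf.
By Lemma~\ref{lem:gap} we have $\sqrt2\leqslant|z_j|\leqslant|\sv|-\sqrt2$.
Since $|\sv|\geqslant23$, this gives $|z_j|^2+2<|z_j||\sv|$.
Lemma~\ref{lem:rank} and \eqref{eq:weight} then show that $\varrho(\cA)<\sv^2$.

Assume next that $n\geqslant1$ of the factors are shifted skyscraper sheaves, which can only happen at the apex.
Each of them has Mukai pairing $\rho$ with $\sv$.
The remaining $z_j$ add up to $\lambda\sv$, where $0<\lambda<1$ and $n\rho=(1-\lambda)\sv^2$.
Using \eqref{eq:sector} and $\rho\geqslant2$, we get
\[
\varrho(\cA)\leqslant\lambda^2\sv^2+2+2n<\sv^2+2 .
\]

Thus semistability and stability of $A$ coincide along $\Gamma_\sv$ in case \eqref{it:arc1}, and away from the apex in case \eqref{it:arc2}.
By \eqref{it:open}, the stable locus is open and closed there.
This proves \eqref{it:arc1}; the last assertion follows from \eqref{it:phase0} at the apex.

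For \eqref{it:arc2}, it remains to check that $A$ is stable at points with $\beta<\mu(\sv)$ close to the apex.
By local finiteness of walls \cite[Section~9]{Bri}, it suffices to compare $A$ with its proper nonzero quotients $Q$ in the category $\cP(0)$ of the apex.
Such a $Q$ is a torsion free sheaf of slope $\mu(\sv)$, and the map of sheaves $A\to Q$ has cokernel of finite length and is not an isomorphism.
As $A$ is Gieseker stable, it follows that $\chi(Q)/\rk Q>\chi(A)/\rk A$.
For $\beta<\mu(\sv)$, the numbers $Z(Q)/\rk Q$ and $Z(A)/\rk A$ therefore have the same positive imaginary part, and the first has smaller real part.
So $Q$ has larger phase than $A$.
\end{proof}

\subsection{The choice of stability condition}

The three arcs have a point in common.

\begin{Lem}\label{lem:sigma}
There is a pair $(\beta,\omega)$ with $\Pi_{\beta,\omega}=\Pi$.
It satisfies $\omega^2\geqslant16$ and $\mu(\vv)<\beta<\mu(\uu)$.
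\end{Lem}

\begin{proof}
The line $\Pi^\perp\subset N_\R$ is negative definite.
It is therefore spanned by a vector of the form $e^\beta(1,0,\omega^2/2)$, and then $\Pi=\Pi_{\beta,\omega}$.

The rank, as a linear form on $\Pi$, has norm $|\pi(\cO_x)|=1/|\omega|$.
It takes values in $[0,r]$ on $\Delta$, so $\Delta$ lies in a strip of width $r|\omega|$.
This width is at least the smallest altitude of $\Delta$, and Lemma~\ref{lem:triangle} gives $|\omega|\geqslant4$.
Finally,
\[
1\geqslant(\vv,\uu)=\rk(\vv)\rk(\uu)\bigl(\omega^2+(\mu(\vv)-\beta)\cdot(\mu(\uu)-\beta)\bigr),
\]
so $\mu(\vv)-\beta$ and $\mu(\uu)-\beta$ have opposite signs.
\end{proof}

From now on $\sigma$ denotes this stability condition.
By \eqref{eq:Zarc}, its phases satisfy
\[
\phi_\vv<\phi_\ww<\phi_\uu<\phi_\vv+1\qquad\text{and}\qquad\phi_\vv<0<\phi_\uu .
\]

\section{Stability of cones}\label{sec:cones}

This section contains the main step of the proof.
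We will apply it both to the sequence \eqref{eq:ses} and to its rotation $G\to F\to E[1]$.
Accordingly, we let $(\ee',\ee,\ee'')$ and $(\phi',\phi,\phi'')$ denote either
\[
(\vv,\ww,\uu)\text{ and }(\phi_\vv,\phi_\ww,\phi_\uu),\qquad\text{or}\qquad(\ww,\uu,-\vv)\text{ and }(\phi_\ww,\phi_\uu,\phi_\vv+1).
\]
In both cases $\phi'<\phi<\phi''<\phi'+1$, and $\phi''$ is not an integer.

\begin{Prop}\label{prop:cone}
Let $\cX'\to\cX\to\cX''$ be an exact triangle of families of classes $\ee',\ee,\ee''$, and let $X'\to X\to X''$ be a very general member.
Assume that:
\begin{enumerate}[{\rm(1)}]
\item $X'$ and $X''$ are $\sigma$-stable of phases $\phi'$ and $\phi''$;
\item the map $X''\to X'[1]$ is nonzero;
\item $\varrho(\cX')\geqslant\ee'^2+2$, $\varrho(\cX)\geqslant\ee^2+2$ and $\varrho(\cX'')\geqslant\ee''^2$.
\end{enumerate}
Then $X$ is $\sigma$-stable of phase $\phi$, and it is a slope stable vector bundle.
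\end{Prop}

The proof rests on a statement in plane geometry.
Consider a Euclidean triangle with vertices $p_1,p_2,p_3$.
Let $C_i$ be the closed convex cone spanned by the two edge vectors issuing from $p_i$.
A vector $z\in C_i$, equipped with a real \emph{weight}, is called
\begin{itemize}
\item \emph{long} if $|z|^2\geqslant2$ and its weight is at most $|z|^2+2$;
\item \emph{short} if its weight is $2$ and its inner product with each edge vector at $p_i$ is at least $2$.
\end{itemize}

\begin{Lem}\label{lem:plane}
Assume that the sides have length at least $23$, and that the edge vectors at each vertex have inner product at least $-1$.
Let $q$ be a point of the closed triangle.
For each $i$, let $q-p_i$ be written as the sum of a nonempty list of vectors in $C_i$, of total weight $\delta_i$.
Assume that all these vectors are long, except that at one vertex some may instead be short.
If
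\[
\delta_i+\delta_j\geqslant|p_i-p_j|^2\quad\text{for all }i\neq j,
\]
then $\delta_i+\delta_j<|p_i-p_j|^2+2$ for at least two of the three sides.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
We have $X\in\cP[\phi',\phi'']$.
By Proposition~\ref{prop:arc}\eqref{it:arc1}, it is enough to show that $X$ is semistable.
Suppose that it is not.
Its Harder--Narasimhan filtration then gives a triangle $X_1\to X\to X_2$ with
\[
0\neq X_1\in\cP[\phi,\phi'']\qquad\text{and}\qquad0\neq X_2\in\cP[\phi',\phi).
\]
Let $X_3$ be the cone of the composition $X_1\to X\to X''$.
It is nonzero, since otherwise $X\to X''$ would split.
By the octahedral axiom, we have exact triangles
\begin{equation}\label{eq:oct}
X_1\to X''\to X_3\qquad\text{and}\qquad X_2\to X_3\to X'[1].
\end{equation}
The first bounds the phases of $X_3$ from below and the second bounds them from above, so that $X_3\in\cP[\phi'',\phi'+1]$.

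\step{1}{At most one of $X_1,X_2,X_3$ has a shifted skyscraper sheaf among its stable factors.}
Such a factor has integer phase.
If $\phi'\notin\Z$, then only one of the three intervals above contains an integer.
If $\phi'\in\Z$, it suffices to consider the Harder--Narasimhan factor $Q\to X_3$ of phase $\phi'+1$, if there is one.
There are no nonzero maps from $\cP(\phi'+1)$ to $X_2$.
So by \eqref{eq:oct}, the composition $Q\to X'[1]$ is injective in $\cP(\phi'+1)$.
Since $X'$ is stable, we get $Q\cong X'[1]$, which has nonzero rank.
Hence only $X_2$ can have such factors in this case.

\step{2}{The stable factors of the $X_i$ give data as in Lemma~\ref{lem:plane}.}
Put $p_1=0$, $p_2=\ee$ and $p_3=\ee''$.
This triangle in $\Pi$ is congruent to $\Delta$, so Lemma~\ref{lem:triangle} applies to it.
For $q=\pi(X_1)$ we have
\[
q-p_1=\pi(X_1),\qquad q-p_2=\pi(X_2[1]),\qquad q-p_3=\pi(X_3[1]).
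\]
To each stable factor $A$ of $X_1$, $X_2[1]$ or $X_3[1]$, we attach the vector $\pi(A)$ with weight $\ext^1(A,A)$.
By the bounds on the phases, these vectors lie in the cones spanned by $\{\ee,\ee''\}$, $\{-\ee',-\ee\}$ and $\{-\ee'',\ee'\}$, respectively.
These are the cones $C_1$, $C_2$ and $C_3$.
In particular, $q$ lies in the triangle.

If $A$ is not a shifted skyscraper sheaf, then $\pi(A)$ is long by Lemma~\ref{lem:gap} and \eqref{eq:weight}.
Otherwise its weight is $2$, and its inner product with an edge vector is, up to sign, the rank of $\vv$, $\uu$ or $\ww$.
So this inner product has absolute value at least $2$.
It is also at least $-1$, because $\pi(A)$ is a combination of the two edge vectors with coefficients in $[0,1]$.
Hence $\pi(A)$ is short.

\step{3}{Conclusion.}
The object $X$ is an extension of $X_2$ by $X_1$.
By \eqref{eq:oct}, $X'$ is an extension of $X_2$ by $X_3[-1]$, and $X''$ is an extension of $X_3$ by $X_1$.
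Lemma~\ref{lem:rank} therefore gives
\[
\delta_1+\delta_2\geqslant\ee^2+2,\qquad\delta_2+\delta_3\geqslant\ee'^2+2,\qquad\delta_1+\delta_3\geqslant\ee''^2 .
\]
This contradicts Lemma~\ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
We may assume that all vectors at $p_2$ and $p_3$ are long.
Let $t_1,t_2,t_3$ be the barycentric coordinates of $q$.
Put $x_i=q-p_i$ and $f_{ij}=-x_i\cdot x_j$.
Since $\sum t_ix_i=0$, for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:bary}
|p_i-p_j|^2=|x_i|^2+|x_j|^2+2f_{ij}\qquad\text{and}\qquad t_i|x_i|^2=t_jf_{ij}+t_kf_{ik}.
\end{equation}

\step{1}{Estimates at one vertex.}
Every angle of the triangle has cosine at least $-1/23^2$, so it is less than $91^\circ$.
Use the edge vectors at $p_i$ as a basis, so that $x_i$ has coordinates $(t_j,t_k)$.
Two vectors of $C_i$ with coordinates $(a,b)$ and $(a',b')$ have inner product at least $-(ab'+a'b)$.
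It follows that for any set of unordered pairs $\{z,z'\}$ of distinct members of the list at $p_i$,
\begin{equation}\label{eq:pairs}
\sum z\cdot z'\geqslant-t_jt_k\geqslant-\tfrac14 .
\end{equation}
This has two consequences.
First, if the list at $p_i$ contains a long vector, then $|x_i|^2\geqslant\frac32$.
Second, let $y$ be the sum of the long vectors at $p_i$.
Bisecting $C_i$ and applying \eqref{eq:sector} to each half, we see that their total weight is at most $|y|^2+5$.
In particular,
\begin{equation}\label{eq:delta23}
\delta_2\leqslant|x_2|^2+5\qquad\text{and}\qquad\delta_3\leqslant|x_3|^2+5 .
\end{equation}

\step{2}{We have $f_{ij}\leqslant11$ for all $i\neq j$.}
Since $x_1\neq0$, we have $t_2+t_3>0$.
Write $x_1=y+y'$, where $y$ is the sum of the long vectors at $p_1$ and $y'$ is the sum of the remaining $n$ vectors, which are short.
Then $y'\cdot x_1\geqslant2n(t_2+t_3)$.
By Step~1,
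\begin{align*}
(t_2+t_3)\delta_1&\leqslant|y|^2+y'\cdot x_1+5(t_2+t_3)\\
&=|x_1|^2-y\cdot y'+5(t_2+t_3)\leqslant|x_1|^2+6(t_2+t_3).
\end{align*}
In other words, $\delta_1\leqslant|x_1|^2+f+6$, where $f=t_1|x_1|^2/(t_2+t_3)$.
Combining this with the hypothesis, \eqref{eq:bary} and \eqref{eq:delta23}, we obtain
\[
2f_{12}\leqslant f+11,\qquad2f_{13}\leqslant f+11,\qquad2f_{23}\leqslant10 .
\]
By \eqref{eq:bary}, $f$ is a weighted mean of $f_{12}$ and $f_{13}$.
Hence $2f\leqslant f+11$, and the claim follows.

\step{3}{We have $|x_1|<1$, and all vectors at $p_1$ are short.}
Choose $i$ with $t_i\geqslant\frac13$.
By \eqref{eq:bary} and Step~2, we have $|x_i|^2\leqslant22$.
The vector $x_i$ makes an angle of less than $46^\circ$ with one of the edge vectors $p_j-p_i$, and so
\[
11\geqslant f_{ij}=x_i\cdot(p_j-p_i)-|x_i|^2\geqslant|x_i|\bigl(15-|x_i|\bigr).
\]
This is impossible for $1\leqslant|x_i|\leqslant5$.
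Thus $|x_i|<1$.
By Step~1 there is no long vector at $p_i$, and therefore $i=1$.

\step{4}{Conclusion.}
We now have $\delta_1=2n$ with $n\geqslant1$.
Let $j\in\{2,3\}$.
The distance from $q$ to the line $p_1p_j$ is less than $1$.
The vectors at $p_j$ all point to the same side of this line, so each of them has normal component less than $1$.
Their length is at least $\sqrt2$, so they make an angle of less than $45^\circ$ with $p_1-p_j$.
By \eqref{eq:sector},
\[
\delta_j\leqslant|x_j|^2+2=|p_j-p_1|^2-2x_1\cdot(p_j-p_1)+|x_1|^2+2<|p_j-p_1|^2-4n+3 .
\]
Hence $\delta_1+\delta_j<|p_j-p_1|^2+1$ for $j=2$ and $j=3$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We now combine Propositions~\ref{prop:BN} and~\ref{prop:cone}.
We use twice that a symplectic form on a space of dimension $2n$ has rank at least $2n-2c$ on any subspace of codimension $c$.

\begin{Thm}\label{thm:main}
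In the Main Setup, $(\vv,\uu)$ is realized by general sheaves if and only if \eqref{eq:triangle} holds.
In that case there is a family as in Definition~\ref{def:realized} that consists of slope stable vector bundles, and whose image in $M(\vv)\times M(\ww)\times M(\uu)$ has Lagrangian closure for the form $\eta_\vv-\eta_\ww+\eta_\uu$.
\end{Thm}

\begin{proof}
Let $0\to\cE\to\cG\to\cF\to0$ be a family as in Definition~\ref{def:realized}, over a base that we may take to be smooth.
Then $\tau(\cG)=\tau(\cE)+\tau(\cF)$, and these three forms have generic ranks $2d(\ww)$, $2d(\vv)$ and $2d(\uu)$.
The triangle inequalities follow.

Conversely, assume \eqref{eq:triangle}.

\step{1}{There is a family of exact sequences \eqref{eq:ses} of stable sheaves that dominates $M(\vv)$ and $M(\ww)$.}
Let $P$ be as in Proposition~\ref{prop:BN}.
Choose a smooth affine variety $T$ dominating $P$ over which universal sheaves $\cE$ and $\cF$ exist.
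After shrinking $T$, the relative $\Ext$ sheaves are free and commute with base change.
So there is an extension $0\to\cE\to\cG\to\cF\to0$ that is nonsplit on every fiber.

By the choice of $P$, we have $\varrho(\cE)=\vv^2+2$ and $\varrho(\cF)\geqslant\uu^2$.
The form $\tau(\cG)$ is the pullback of the symplectic form $\eta_\vv+\eta_\uu$.
Since $P$ has codimension at most $d(\vv)+d(\uu)-d(\ww)$, we get $\varrho(\cG)\geqslant2d(\ww)$.

Consider a very general member of the family.
By Proposition~\ref{prop:arc}\eqref{it:arc1}, the sheaf $E$ is $\sigma$-stable of phase $\phi_\vv$.
By Proposition~\ref{prop:arc}\eqref{it:arc2} and Lemma~\ref{lem:sigma}, the sheaf $F$ is $\sigma$-stable of phase $\phi_\uu$.
Proposition~\ref{prop:cone} shows that $G$ is a slope stable vector bundle.
After shrinking $T$, we obtain a map $T\to M(\ww)$.
It is dominant, because the pullback of $\eta_\ww$ has rank $\dim M(\ww)$.

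\step{2}{There is a family that dominates all three moduli spaces.}
Consider the locus
\[
D'=\{(E,G)\in M(\vv)\times M(\ww):\Hom(E,G)\neq0\}.
\]
We have $\Ext^2(E,G)=0$ for all pairs, since $\mu(G)>\mu(E)$.
So $D'$ is \'etale locally the locus where a map of vector bundles is not injective, and its components have codimension at most
\[
(\vv,\ww)+1=d(\vv)+d(\ww)-d(\uu).
\]
Let $P'$ be a component containing the pairs $(E,G)$ from Step~1.
Then $P'$ dominates both $M(\vv)$ and $M(\ww)$.

Over a suitable smooth variety $T'$ dominating $P'$, there is a map of universal sheaves $\cE\to\cG$ that is nonzero on every fiber.
Let $\cF$ be its cone.
The form $\tau(\cF)$ is the pullback of $\eta_\ww-\eta_\vv$, so $\varrho(\cF)\geqslant2d(\uu)$.
By Proposition~\ref{prop:arc}\eqref{it:arc1}, the very general members of $\cG$ and $\cE[1]$ are $\sigma$-stable of phases $\phi_\ww$ and $\phi_\vv+1$.
We apply Proposition~\ref{prop:cone} to the triangle $\cG\to\cF\to\cE[1]$, and find that the very general member of $\cF$ is a slope stable vector bundle.
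The same holds for $\cE$ and $\cG$ by Proposition~\ref{prop:arc}\eqref{it:arc1}.

After shrinking $T'$, the triangle $\cE\to\cG\to\cF$ is therefore a family of short exact sequences of slope stable vector bundles.
It dominates $M(\uu)$ because $\varrho(\cF)\geqslant\dim M(\uu)$.

\step{3}{The image of $T'$ is Lagrangian.}
The image is isotropic, since $\tau(\cE)-\tau(\cG)+\tau(\cF)=0$.
Its dimension is at least $\dim P'\geqslant d(\vv)+d(\ww)+d(\uu)$, which is half the dimension of the product.
\end{proof}

\begin{Cor}\label{cor:main}
In the Main Setup, assume that $|d(\vv)-d(\uu)|\leqslant d(\ww)$.
\begin{enumerate}[{\rm(1)}]
\item A general $G\in M(\ww)$ is an extension of a stable sheaf of class $\uu$ by a stable sheaf of class $\vv$ if and only if $\chi(\vv,\uu)\geqslant-1$.
\item Assume $\chi(\vv,\uu)\geqslant-1$. Let $(S_0,H_0)$ be any primitively polarized K3 surface with $H_0^2=H^2$, and regard $\vv$ and $\ww$ as classes on $S_0$ by replacing $H$ with $H_0$. Then every $H_0$-stable sheaf of class $\ww$ on $S_0$ has a subsheaf of class $\vv$.
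\item If $\chi(\vv,\uu)\geqslant0$, then $\Ext^1(E,F)=0$ for a general pair $(E,F)\in M(\vv)\times M(\uu)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Under our assumption, \eqref{eq:triangle} is equivalent to $\chi(\vv,\uu)\geqslant-1$.
So one implication in (1) is part of Theorem~\ref{thm:main}.
For the other, apply Lemma~\ref{lem:rank} to a family that dominates $M(\ww)$.
This gives $d(\ww)\leqslant d(\vv)+d(\uu)$.

For (2), suppose first that $S_0$ has Picard rank one.
Having a subsheaf of class $\vv$ is a closed condition in flat families, by properness of the relative Quot scheme.
As $M(\ww)$ is irreducible, the claim follows from (1).

In general, choose a family of polarized K3 surfaces over a smooth curve, with one fiber $(S_0,H_0)$ and with very general fiber of Picard rank one.
Let $G_0$ be a stable sheaf of class $\ww$ on $S_0$.
Its determinant extends, and the traceless part of $\Ext^2(G_0,G_0)$ vanishes.
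So $G_0$ extends to a family of stable sheaves after an \'etale base change.
By the first case, the relative Quot scheme has an irreducible component that dominates the curve and parametrizes quotients of class $\uu$.
This component is proper over the curve, so it meets the fiber that corresponds to $G_0$.

If (3) failed, then $D$ would be all of $M(\vv)\times M(\uu)$.
Step~1 in the proof of Theorem~\ref{thm:main} would give a family $\cG$ of stable sheaves of class $\ww$ with
\[
\varrho(\cG)=2d(\vv)+2d(\uu)>\dim M(\ww),
\]
which is impossible.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[BLMNPS]{BLMNPS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, and P.~Stellari,
\emph{Stability conditions in families},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 157--325.

\bibitem[BM]{BM}
A.~Bayer and E.~Macr\`i,
\emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations},
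Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Bri]{Bri}
T.~Bridgeland,
\emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CO]{CO}
E.~Carlsson and A.~Okounkov,
\emph{Exts and vertex operators},
Duke Math. J. \textbf{161} (2012), 1797--1815.

\bibitem[CNY]{CNY}
I.~Coskun, H.~Nuer, and K.~Yoshioka,
\emph{The cohomology of the general stable sheaf on a K3 surface},
arXiv:2106.13047.

\bibitem[Ful]{Ful}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GT]{GT}
A.~Gholampour and R.~P.~Thomas,
\emph{Degeneracy loci, virtual cycles and nested Hilbert schemes~I},
Tunis. J. Math. \textbf{2} (2020), 633--665.

\bibitem[GL]{GL}
T.~Goller and Y.~Lin,
\emph{Extensions and Segre stratifications over algebraic surfaces},
arXiv:2609.13684.

\bibitem[HM]{HM}
J.~A.~Harvey and G.~Moore,
\emph{On the algebras of BPS states},
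Comm. Math. Phys. \textbf{197} (1998), 489--519.

\bibitem[Hir]{Hir}
A.~Hirschowitz,
\emph{Probl\`emes de Brill--Noether en rang sup\'erieur},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 153--156.

\bibitem[Huy]{Huy}
D.~Huybrechts,
\emph{Derived and abelian equivalence of K3 surfaces},
J. Algebraic Geom. \textbf{17} (2008), 375--400.

\bibitem[HL]{HL}
D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[KLS]{KLS}
D.~Kaledin, M.~Lehn, and Ch.~Sorger,
\emph{Singular symplectic moduli spaces},
Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[KM]{KM}
A.~Kuznetsov and D.~Markushevich,
\emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class},
J. Geom. Phys. \textbf{59} (2009), 843--860.

\bibitem[Lan]{Lan}
H.~Lange,
\emph{Zur Klassifikation von Regelmannigfaltigkeiten},
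Math. Ann. \textbf{262} (1983), 447--459.

\bibitem[LLPZ]{LLPZ}
C.~Li, Y.~Lin, L.~Pertusi, and X.~Zhao,
\emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds},
arXiv:2406.09124.

\bibitem[MOP]{MOP}
A.~Marian, D.~Oprea, and R.~Pandharipande,
\emph{Higher rank Segre integrals over the Hilbert scheme of points},
J. Eur. Math. Soc. \textbf{24} (2022), 2979--3015.

\bibitem[Mar]{Mar}
E.~Markman,
\emph{On the monodromy of moduli spaces of sheaves on K3 surfaces},
J. Algebraic Geom. \textbf{17} (2008), 29--99.

\bibitem[Muk]{Muk}
S.~Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface},
Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mum]{Mum}
D.~Mumford,
\emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[Obe]{Obe}
G.~Oberdieck,
\emph{Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces},
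SIGMA \textbf{18} (2022), Paper No.~076.

\bibitem[OG]{OG}
K.~G.~O'Grady,
\emph{Moduli of sheaves and the Chow group of K3 surfaces},
J. Math. Pures Appl. \textbf{100} (2013), 701--718.

\bibitem[RT]{RT}
B.~Russo and M.~Teixidor i Bigas,
\emph{On a conjecture of Lange},
J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem[Yos]{Yos}
K.~Yoshioka,
\emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}

\end{document}
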